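\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\uF{\overline F}
\def\lF{\underline F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On matrix perpetuities with light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perpetuity; random matrices; light tails; joint spectral radius; Barabanov norm}
\subjclass[2020]{Primary 60H25; Secondary 60F10, 15A60}

\begin{document}
\begin{abstract}
We study logarithmic tails of the $\RR^d$-valued perpetuity
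$$R=\sum_{j\ge1}M_1\cdots M_{j-1}Q_j$$
when the support of the random matrix $M$ has joint spectral radius one and is suitably irreducible, and the tail of $Q$ lives on a smaller scale than that of $R$. Neither regular variation nor independence of $M$ and $Q$ is assumed. We show that $-\log\P(\ip vR>xN(v))$ eventually lies between $I(x/\lambda)$ and $I(\lambda x)$. Here $N$ solves Barabanov's equation, $I'$ is the root of a spectral equation, and $\lambda$ depends only on the support of $M$. If $N$ is unique up to a factor, every $\lambda>1$ works. Uniqueness is generic among symmetric and among non-negative supports, and it cannot be dispensed with. For independent, regularly varying generators we extend Ko\l{}odziejek's formula, together with its constant, to every dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M_n,Q_n)_{n\ge1}$ be i.i.d. copies of a pair $(M,Q)$, where $M$ is a random real $d\times d$ matrix and $Q$ is a random vector in $\RR^d$. Put
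\begin{equation}\label{series}
\Pi_n=M_1\cdots M_n,\qquad R_n=\sum_{j=1}^n\Pi_{j-1}Q_j,\qquad R=\lim_{n\to\infty}R_n .
\end{equation}
When the limit exists, it satisfies $R\stackrel d=MR+Q$ with $R$ independent of $(M,Q)$. It is called the \emph{perpetuity} with \emph{generator} $(M,Q)$; see \cite{BDM} for background.

Light tails of perpetuities have been studied in dimension one. Goldie and Gr\"ubel \cite{GG} found that they are governed by the law of $M$ near $1$, and this was developed in \cite{HW,Hit,K17}. Our starting point is the main theorem of Ko\l{}odziejek \cite[Theorem 3.1]{K18}. Let $M\in[0,1)$ and $Q\ge0$ be independent, and suppose that
\begin{equation}\label{fk}
f(x)=-x\log\P(M>1-1/x)\qquad\text{and}\qquad k(x)=-\log\P(Q>x)
\end{equation}
vary regularly with indices $r,\alpha>1$. Then, with a star denoting the convex conjugate,
\begin{equation}\label{K}
-\log\P(R>x)\sim c_\gamma\,(f^*\circ k^*)^*(x),\qquad c_\gamma=\Big(\frac{\gamma}{\gamma-1}\Big)^{\gamma-1},\quad\gamma=\frac{\alpha r}{\alpha+r-1}.
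\end{equation}
Theorem 3.2 of the same paper covers bounded $Q$. Le Bihan and Ko\l{}odziejek \cite{LK} have since treated dependent non-negative scalars in the regime where the logarithmic tails of $R$ and $Q$ are comparable. Iksanov and Iksanov \cite{II} obtained non-logarithmic asymptotics for beta distributed $M$ and $Q$ bounded above. For $d\ge2$, the published tail theory known to us concerns power laws \cite{Kes,GLP,BDM}.

This leaves two questions.
\begin{enumerate}
\item What does ``$M$ is near $1$'' mean for matrices, and how does the tail depend on the direction?
\item Does \eqref{K} extend to matrices, and is there a formula that needs neither positivity, independence nor regular variation?
\end{enumerate}
We answer them in the regime of \eqref{K}, where a single $Q$ is negligible on the scale of $R$. The condition $\operatorname{ess\,sup}M=1$ becomes the requirement that the support $S$ of $M$ has joint spectral radius one. The dependence on the direction is described by a solution of Barabanov's equation
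\begin{equation}\label{Bar}
N(v)=\max_{A\in S}N(A^Tv).
\end{equation}
The following instance of our results shows that the dimension has a visible effect.

\begin{example}\label{AR}
Let $X$ have the stationary law of the recursion $X_n=\sum_{i=1}^dM_n^{(i)}X_{n-i}+Q_n$, where the vectors $(M_n^{(1)},\dots,M_n^{(d)},Q_n)$ are i.i.d. and $Q\ge0$ is independent of the other coordinates. Suppose that $0\le M^{(i)}\le a_i$, that $(a_1,\dots,a_d)$ lies in the support of $(M^{(1)},\dots,M^{(d)})$, and that $\sum a_i=1$ and $a_1a_d>0$. Define $f$ by \eqref{fk} with $M=\sum_iM^{(i)}$, and let $f,k$ be as in \eqref{K}. Then
$$-\log\P(X>x)\sim\mu\,c_\gamma\,(f^*\circ k^*)^*(x),\qquad \mu=\sum_{i=1}^d i\,a_i .$$
\end{example}

Here is an outline of the paper.
\begin{description}
\item[Section \ref{Spre}: Preliminaries] We state the assumptions and attach to $S$ a number $\Delta\ge1$ that measures non-uniqueness in \eqref{Bar}.
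\item[Section \ref{Smain}: Function $I$ and the main theorem] Theorem \ref{main} states that, for every $\lambda>\Delta+\sqrt{\Delta^2-\Delta}$ and all large $x$,
$$I(x/\lambda)\le-\log\P\big(\ip vR>xN(v)\big)\le I(\lambda x).$$
For $d=1$ and $M\ge0$, the derivative $\theta=I'(x)$ is the root of $\E[M^{\theta x}e^{\theta Q}]=1$. In general a spectral radius replaces the expectation.
\item[Section \ref{Sind}: Independent generators] Theorem \ref{ind} is \eqref{K} in dimension $d$. It contains Theorems 3.1 and 3.2 of \cite{K18}.
\item[Sections \ref{Slow} and \ref{Sup}: Lower and upper bound] These prove Theorem \ref{main} without Tauberian arguments.
\item[Section \ref{Sdelta}: The constant $\Delta$] Theorem \ref{main} is exact when $\Delta=1$. We show that this condition is generic in two natural classes. We also show that for star-shaped supports no choice of $I$ and $N$ works for all generators with $\lambda<\Delta^{1/4}$.
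\item[Section \ref{Saux}: Proofs of auxiliary results] The postponed proofs are collected here.
\end{description}

Several ingredients come from elsewhere. Integrating a local adjustment coefficient is an idea from ruin theory \cite{AN}. A scalar equation close to ours appears in the heuristics of \cite[Section 4]{K18}, and for beta distributed $M$ our $\theta$ is the saddle point of \cite{II}. Our operator is a variant of Kesten's \cite{Kes,GLP}. Equation \eqref{Bar} and the limit semigroup used below are from \cite{Bar,Wir}.

\section{Preliminaries}\label{Spre}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Regular variation and convex conjugates}
We write $\cR_\rho$ for the functions regularly varying with index $\rho$, $\phi^\leftarrow$ for an asymptotic inverse of $\phi$, and $\phi^*(x)=\sup_{z>0}\{zx-\phi(z)\}$; see \cite[Section 1.5]{BGT}. Let $0\le\phi\in\cR_p$ with $p>1$, let $\gamma=p/(p-1)$, and let $\vartheta\in\cR_{\gamma-1}$ be an asymptotic inverse of $\phi(z)/z$. The substitution $z=t\vartheta(x)$ and the uniform convergence theorem give
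\begin{equation}\label{conj}
\phi^*(x)\sim x\vartheta(x)\max_{t>0}(t-t^p)=\frac{x\vartheta(x)}{\gamma c_\gamma}.
\end{equation}
For scalars with $f\in\cR_r$, $k\in\cR_\alpha$ and $r,\alpha>1$, the theorems of Kasahara and de Bruijn, as stated in \cite[Section 2.4]{K18}, give
\begin{equation}\label{taub}
\log\E e^{zQ}\sim k^*(z),\qquad -\log\E M^s\sim-\log\E e^{-s(1-M)}\sim(f^*)^\leftarrow(s).
\end{equation}
The middle equivalence holds because only values of $M$ near $1$ contribute.

\subsection{Products of matrices}
Let $S$ be a compact set of matrices and $S^n$ the set of products of $n$ of its elements. The \emph{joint spectral radius} of $S$ is $\lim_n\max_{B\in S^n}\|B\|^{1/n}$. The set $S$ is \emph{irreducible} if its elements share no non-trivial invariant subspace. If $S$ is irreducible with joint spectral radius one, then $\bigcup_nS^n$ is bounded \cite{Bar,Wir}.

Suppose that $\bigcup_nS^n$ is bounded. Let $S_\infty$ be the compact set of all limits of sequences $B_j\in S^{n_j}$ with $n_j\to\infty$. Then $SS_\infty=S_\infty S=S_\infty$. Put
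$$\Gamma(v,y)=\max_{B\in S_\infty}\ip v{By}_+ .$$
The function $\Gamma$ is continuous. For each $y$, $\Gamma(\cdot,y)$ solves \eqref{Bar} and is the support function of $\cK_y=\operatorname{conv}(S_\infty y\cup\{0\})$, and $S\cK_y\subset\cK_y$.

Let $\cC,\cD$ be closed cones, not necessarily convex, each of which spans $\RR^d$. We call $S$ \emph{admissible} if $\bigcup_nS^n$ is bounded, $A^T\cC\subset\cC$ for $A\in S$, and $\Gamma(v,y)>0$ for all non-zero $v\in\cC$ and $y\in\cD$. We then set
$$\Delta=\max\frac{\Gamma(v,y)\Gamma(v',y')}{\Gamma(v,y')\Gamma(v',y)}\in[1,\infty),\qquad\widehat\Delta=\Delta+\sqrt{\Delta^2-\Delta},$$
where the maximum is over non-zero $v,v'\in\cC$ and $y,y'\in\cD$.

\begin{lemma}\label{adm}
A compact set $S$ with joint spectral radius one is admissible in each of the following cases:
\begin{itemize}
\item[(i)] $\cC=\cD=\RR^d$, and $S^T$ preserves no closed convex cone other than $\{0\}$ and $\RR^d$;
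\item[(ii)] $\cC=\cD=\RR^d$, and $S=-S$ is irreducible;
\item[(iii)] $\cC=\cD=\RR^d_+$, the elements of $S$ are non-negative, and for all $i,j$ some product of them has a positive $(i,j)$ entry.
\end{itemize}
In these cases, let $N',N''$ be non-zero solutions of \eqref{Bar} that are support functions of compact convex subsets of $\cD$ containing $0$. Then they are positive on $\cC\setminus\{0\}$, and $N'(v)N''(v')\le\Delta N'(v')N''(v)$ for $v,v'\in\cC$.
\end{lemma}

Thus $\Delta=1$ exactly when such a solution is unique on $\cC$ up to a factor. In case (ii) this says that $S^T$ has a unique Barabanov norm; criteria for that are given in \cite{Mor,Pro}.

\subsection{Assumptions and a scalar representation}
From now on $S$ is the support of $M$. We use the following conditions.
\begin{itemize}
\item[(A1)] $\Pi_n\to0$ in probability, and $\E e^{z|Q|}<\infty$ for all $z>0$.
\item[(A2)] $S$ is admissible, and $R\in\cD$ a.s.
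\item[(A3)] For every $\eps>0$, $\P(|Q|>\eps x)\le\P(|R|>x)$ for all large $x$.
\end{itemize}
By (A1) and boundedness of the products, $\E\|\Pi_n\|\to0$, and the convergence is geometric by submultiplicativity. Hence $V=\sum_j\|\Pi_{j-1}\|\,|Q_j|<\infty$ a.s. Condition (A3) holds for every bounded $Q$. If $(M,Q)\stackrel d=(M,-Q)$, multiplying $M$ by an independent fair sign does not change the law of $R$, so every irreducible $S$ with joint spectral radius one reduces to case (ii).

Fix a non-zero $y_*\in\cD$ and put
$$N=\Gamma(\cdot,y_*),\qquad\Sigma=\{u\in\cC:N(u)=1\}.$$
The set $\Sigma$ is compact. Under $\P_u$, $u\in\Sigma$, let $U_0=u$ and
$$q_n=\ip{U_{n-1}}{Q_n},\quad m_n=N(M_n^TU_{n-1})\in[0,1],\quad U_n=M_n^TU_{n-1}/m_n,\quad\pi_n=m_1\cdots m_n,$$
with $U_n=U_{n-1}$ if $m_n=0$. Then $\Pi_n^Tu=\pi_nU_n$ and $\ip uR=\sum_n\pi_{n-1}q_n$. Since $\pi_n\le C\|\Pi_n\|$, we can fix $n_0$ such that
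\begin{equation}\label{n0}
\sup_u\E_u\pi_{n_0}\le\tfrac1{100},\qquad\text{and hence}\qquad\sup_u\P_u(\pi_{n_0}>e^{-3})\le\tfrac14 .
\end{equation}

\section{Function $I$ and the main theorem}\label{Smain}
For $z\ge0$ and $s>0$, let $\varrho(z,s)$ be the spectral radius of the operator
$$T_{z,s}\varphi(u)=\E\Big[e^{z\ip uQ}N(M^Tu)^s\,\varphi\Big(\frac{M^Tu}{N(M^Tu)}\Big);\,M^Tu\ne0\Big]$$
on bounded Borel functions on $\Sigma$. That is, $\varrho(z,s)=\lim_n(\sup_uT^n_{z,s}1(u))^{1/n}$. With $\sup\emptyset=0$, define
\begin{equation}\label{defI}
\theta(x)=\sup\{z>0:\varrho(z,zx)<1\},\qquad I(x)=\int_0^x\theta(b)\,\mathrm db\in[0,\infty].
\end{equation}

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. For every $\lambda>\widehat\Delta$ there is $x_0$ such that
\begin{equation}\label{maineq}
I(x/\lambda)\le-\log\P\big(\ip vR>xN(v)\big)\le I(\lambda x)
\end{equation}
for all $x\ge x_0$ and all non-zero $v\in\cC$. If $\Delta=1$, this holds for every $\lambda>1$. If in addition $I$ is regularly varying, then $-\log\P(\ip vR>x)\sim I(x/N(v))$.
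\end{thm}

Condition (A3) can be checked from the generator alone.

\begin{prop}\label{equiv}
Under {\rm(A1)} and {\rm(A2)}, condition {\rm(A3)} is equivalent to the following:
\begin{equation}\label{A3'}
\text{for every }\eps>0,\qquad\P(|Q|>\eps x)\le e^{-I(x)}\quad\text{for all large }x.
\end{equation}
\end{prop}

Both results are proved in Section \ref{Sup}.

\begin{example}[Signs and rotations]
Let $\|M\|\le1$, and suppose that the orthogonal matrices in $S$ generate a group with dense orbits on the unit sphere. The closure of the semigroup they generate is a group contained in $S_\infty$. Hence $\Gamma(v,y)=|v||y|$ and $\Delta=1$. This covers real $M\in[-1,1]$ with $-1\in S$ and $Q$ of arbitrary sign.
\end{example}

\begin{example}[Markov environment]
Consider a scalar perpetuity driven by a Markov chain $(J_n)$ on $\{1,\dots,d\}$. Each transition carries a pair $(m,q)\in[0,1)\times[0,\infty)$, whose law depends on the transition. For each $i$, sample a transition $i\to j$ together with its pair. Let row $i$ of $M$ have $m$ in column $j$ and zeros elsewhere, and let $q$ be coordinate $i$ of $Q$. Then coordinate $i$ of $R$ is the perpetuity started from $i$.

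Let $\cC$ be the union of the positive half-axes and $\cD=\RR_+^d$. If the transitions with $\operatorname{ess\,sup}m=1$ lead from every state to every state, then $\Gamma(e_i,y)=\max_jy_j$ and $\Delta=1$. Here $T_{z,s}$ is the matrix $(\E_i[m^se^{zq};J_1=j])_{i,j}$.
\end{example}

\begin{remark}
Condition (A3) cannot be omitted. Let $d=1$. With probability $1/2$ let $(M,Q)=(0,|G|)$, with $G$ standard normal. Otherwise let $(M,Q)=(M',1)$, where $-\log\P(M'>1-1/x)\sim x^2$. By \eqref{taub}, $I(x)$ is of order $x^3$, whereas $\P(R>x)\ge\P(|G|>x)/2$.
\end{remark}

We now introduce the objects used in the proof. Replacing $y_*$ by $ty_*$ turns $N$ into $tN$ and $I(x)$ into $I(tx)$, which does not affect the statements above. So in the proofs of these statements and of the two lemmas below we assume that $|u|\le1$ on $\Sigma$. Put
$$F(u,x)=\P(\ip uR>x),\qquad\uF(x)=\sup_{u\in\Sigma}F(u,x),\qquad\lF(x)=\inf_{u\in\Sigma}F(u,x),\qquad g=-\log\uF .$$
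For a starting level $Z_0$ and for $b>0$, define
$$Z_n=\frac{Z_0-\ip u{R_n}}{\pi_n},\qquad\xi^b_n=\sum_{j=1}^n(q_j+b\log m_j).$$
Here $w/0$ means $+\infty$ if $w\ge0$ and $-\infty$ otherwise. While $Z$ is finite, $Z_n=(Z_{n-1}-q_n)/m_n$. Also $\E_ue^{z\xi_n^b}=T^n_{z,zb}1(u)$.

Write $R=R_n+\Pi_nR^{(n)}$, where $R^{(n)}$ is a copy of $R$ independent of the first $n$ pairs. For a stopping time $\tau$ with respect to these pairs, on $\{\tau<\infty,\ \pi_\tau>0\}$ we have
\begin{equation}\label{markov}
\P_u(\ip uR>Z_0\mid\mathcal F_\tau)=F(U_\tau,Z_\tau).
\end{equation}
Informally, $\ip uR>Z_0$ means that $Z$ is ruined. Near the level $b$, $Z$ moves like $-\xi^b$, and a descent by $\mathrm db$ costs $\theta(b)\,\mathrm db$. The next two lemmas, proved in Section \ref{Saux}, are the tools for making this precise.

\begin{lemma}\label{walk}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(a)] The function $\theta$ is non-decreasing and eventually positive, and $\varrho(z,zx)<1$ for $0<z<\theta(x)$.
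\item[(b)] For $b,H>0$, we have $\inf_u\P_u(\xi_n^b\ge H\text{ for some }n)\le e^{-H\theta(b)}$.
\item[(c)] If $Z_n$ is finite and $Z_{j-1}-q_j\ge b$ for $1\le j\le n$, then $Z_n\ge Z_0-\xi_n^b$.
\item[(d)] If $Z_0-\xi_j^b\le b$ for $1\le j\le n$, then $Z_n\le Z_0-\xi_n^b$.
\end{itemize}
\end{lemma}

By (a), $x\theta(x)\to\infty$, $I(tx)\ge tI(x)$ for $t\ge1$, and, when $\theta$ is finite,
\begin{equation}\label{incr}
(x'-x)\theta(x)\le I(x')-I(x)\le(x'-x)\theta(x'),\qquad x<x'.
\end{equation}
In particular, an additive constant next to $I(\lambda x)$ can be absorbed by an arbitrarily small change of $\lambda$.

\begin{lemma}\label{comp}
Assume {\rm(A1)} and {\rm(A2)}, and let $D>\Delta$. There are $C,\eps>0$ such that, for large $x$,
$$\P(|R|>Cx)\le C\lF(x)\qquad\text{and}\qquad\uF(Dx)\le C\lF(x)+C\,\P(|Q|>\eps x).$$
\end{lemma}

\section{Independent generators}\label{Sind}
In this section $M$ and $Q$ are independent. The role of $\log\E M^s$ is taken by Kesten's function
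$$\Lambda(s)=\lim_n\frac1n\log\E\|\Pi_n\|^s .$$
Since $\Sigma$ contains a basis, $\Lambda(s)=\log\varrho(0,s)$. We assume that $-\Lambda\in\cR_{1/r^*}$ with $r^*>1$. We also assume that, for some $\kappa\in\cR_\beta$ with $\beta\ge1$ and some continuous function $K$,
\begin{equation}\label{Qreg}
\frac{\log\E e^{z\ip uQ}}{\kappa(z)}\to K(u)\ \text{ uniformly on }\Sigma,\qquad\log\E e^{z|Q|}=O(\kappa(z)).
\end{equation}

A \emph{lossless path} is a sequence $u_0,u_1,\dots$ in $\Sigma$ with $u_j=A_j^Tu_{j-1}$ and $A_j\in S$. By \eqref{Bar}, one starts at every point of $\Sigma$. Let $K_-$ and $K_+$ be the limits of the minimum and the maximum of $n^{-1}\sum_{j<n}K(u_j)$ over lossless paths of length $n$. They exist by Fekete's lemma.

\begin{thm}\label{ind}
In addition to the above, assume {\rm(A1)}, {\rm(A2)} and $K_->0$. Put
$$h=\big((-\Lambda)^\leftarrow\circ\kappa\big)^*\in\cR_\gamma,\qquad\gamma=\frac{\beta r^*}{\beta r^*-1}.$$
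Then {\rm(A3)} holds and, for $u\in\Sigma$,
$$\frac{c_\gamma}{\widehat\Delta^{\gamma}K_+^{\gamma/\beta}}\le\liminf_{x\to\infty}\frac{-\log\P(\ip uR>x)}{h(x)}\le\limsup_{x\to\infty}\frac{-\log\P(\ip uR>x)}{h(x)}\le\frac{c_\gamma\widehat\Delta^{\gamma}}{K_-^{\gamma/\beta}}.$$
In particular, if $\Delta=1$ and $K_-=K_+$, then for every non-zero $v\in\cC$,
$$-\log\P(\ip vR>x)\sim\Big(\frac\gamma{\gamma-1}\Big)^{\gamma-1}h\Big(\frac{x}{K_+^{1/\beta}N(v)}\Big).$$
\end{thm}

For $d=1$ and $M,Q\ge0$, take $\cC=\cD=\RR_+$ and $N(v)=v$, so that $\Delta=1$. With $\kappa=k^*$ and $K=1$, \eqref{taub} turns the last formula into \eqref{K}. With $\kappa(z)=z\operatorname{ess\,sup}Q$ it gives \cite[Theorem 3.2]{K18}.

\begin{proof}
Fix $\eps>0$. Choose $l$ such that the average of $K$ over every lossless path of length $l$ lies in $(K_--\eps,K_++\eps)$. By compactness there is $\eta>0$ such that the same is true of the average over $U_i,\dots,U_{i+l-1}$ whenever $m_{i+1}\cdots m_{i+l}\ge e^{-\eta}$.

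Let $n$ be a multiple of $l$ and split the first $n$ steps into blocks of length $l$. At most $-\eta^{-1}\log\pi_n$ blocks violate the last inequality. So, for some $L$ independent of $n$,
$$n(K_--\eps)+L\log\pi_n\le\sum_{j<n}K(U_j)\le n(K_++\eps)-L\log\pi_n .$$
Now condition on the matrices in $T^n_{z,s}1(u)=\E_u[\pi_n^se^{z(q_1+\dots+q_n)}]$ and use \eqref{Qreg}. For large $z$ and $s>L\kappa(z)$ we get
\begin{equation}\label{press}
(K_--2\eps)\kappa(z)+\Lambda(s+L\kappa(z))\le\log\varrho(z,s)\le(K_++2\eps)\kappa(z)+\Lambda(s-L\kappa(z)).
\end{equation}

Let $\phi=(-\Lambda)^\leftarrow\circ\kappa\in\cR_{\beta r^*}$, and let $\vartheta$ be as in \eqref{conj}. Fix $a>0$ and take $z=\vartheta(x/a)$ and $s=zx$, so that $s\sim a\phi(z)$. Since $\kappa=o(\phi)$, we have $-\Lambda(s\pm L\kappa(z))\sim a^{1/r^*}\kappa(z)$. As $\eps$ is arbitrary, \eqref{press} shows that for large $x$,
$$\theta(x)\ge\vartheta(x/a)\ \text{ if }a>K_+^{r^*},\qquad\theta(x)\le\vartheta(x/a)\ \text{ if }a<K_-^{r^*}.$$
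By Karamata's theorem and \eqref{conj}, $\int^x\vartheta\sim x\vartheta(x)/\gamma\sim c_\gamma h(x)$. Since $r^*(\gamma-1)=\gamma/\beta$, all limit points of $I(x)/h(x)$ lie between $c_\gamma K_+^{-\gamma/\beta}$ and $c_\gamma K_-^{-\gamma/\beta}$.

Finally, for any $L',\eps>0$, Markov's inequality with $z=L'\vartheta(x)$ gives
$$\log\P(|Q|>\eps x)\le-(\eps L'+o(1))\,x\vartheta(x),$$
because $\kappa(z)=o(\phi(z))=o(x\vartheta(x))$. Thus \eqref{A3'} holds. Proposition \ref{equiv} and Theorem \ref{main} complete the proof.
\end{proof}

For non-negative matrices whose support has a largest element, everything can be computed. This includes matrices with independent bounded non-negative entries, when the matrix of essential suprema is primitive with spectral radius one.

\begin{lemma}\label{top}
Let $0\le M\le A$ entrywise, where $A\in S$ is primitive with spectral radius one and $\P(M=A)<1$. Let $Ae=e$ and $A^T\ell=\ell$, with $e,\ell>0$ and $\ip\ell e=1$. Then $\Pi_n\to0$ in probability, and $\Gamma(v,y)=\ip ve\ip\ell y$ on $\RR_+^d\times\RR_+^d$, so that $\Delta=1$. For $N=\ip\cdot e$, all lossless paths converge to $\ell$ uniformly, so that $K_\pm=K(\ell)$. If $-\log\E\ip\ell{Me}^s\in\cR_{1/r^*}$ with $r^*>1$, then $\Lambda(s)\sim\log\E\ip\ell{Me}^s$.
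\end{lemma}

\begin{proof}[Proof of Example \ref{AR}]
Write the recursion with companion matrices and innovation $(Q,0,\dots,0)$. Lemma \ref{top} applies with $e=(1,\dots,1)$ and $\ell_j=\mu^{-1}\sum_{i\ge j}a_i$. We have $1-\ip\ell{Me}=\mu^{-1}(1-\sum_iM^{(i)})$, so $-\Lambda(s)\sim(f^*)^\leftarrow(s/\mu)$ by \eqref{taub}. Condition \eqref{Qreg} holds with $\kappa=k^*$ and $K(u)=u_1^\beta$. Hence $h\sim\mu^{1-\gamma}(f^*\circ k^*)^*$ and $K(\ell)^{-\gamma/\beta}=\mu^\gamma$. Apply Theorem \ref{ind} with $v=(1,0,\dots,0)$.
\end{proof}

\section{Lower bound}\label{Slow}
Throughout this section we assume (A1), (A2) and \eqref{A3'}, and that $\theta$ is finite.

\begin{lemma}\label{lowstep}
Let $0\le s<1$ and $0<\eta<1$. For large $x$, with $b=x/(1-\eta)$,
$$\uF(x)\ge e^{-(1-s+2\eta)b\theta(b)}\,\lF(sx-\eta b).$$
\end{lemma}

\begin{proof}
Put $H=(1-s)x+\eta b\le b$, write $\xi=\xi^b$, and let $\tau$ be the exit time of $\xi$ from $[-\eta b,H]$. If $\sum_{j\le n_0}|Q_j|<b$ and $\pi_{n_0}\le e^{-3}$, then $\xi_{n_0}<-2b$. By \eqref{n0}, this has probability at least $1/2$ for large $b$, whatever the starting point. Hence $\E_u\tau\le2n_0$.

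Fix $\eps\in(0,1)$ and put $z=(1+\eps)\theta(b)$. We claim that
\begin{equation}\label{half}
\sup_u\E_ue^{z\xi_\tau}>1/2 .
\end{equation}
Suppose not. By the strong Markov property, the finite numbers $G_n=\sup_u\sum_{j<n}\E_ue^{z\xi_j}$ satisfy $G_n\le2n_0e^{zH}+G_n/2$. So $G=\sum_jT^j_{z,zb}1$ is a bounded function with $G\ge1$, and
$$T_{z,zb}G=G-1\le(1-1/\sup G)\,G .$$
This gives $\varrho(z,zb)<1$, which is impossible because $z>\theta(b)$.

Splitting according to the side of the exit and the size of $Q_\tau$, we obtain
\begin{equation}\label{split}
\E_ue^{z\xi_\tau}\le e^{-z\eta b}+e^{z(H+\eps b)}\P_u(\xi_\tau>H)+2n_0e^{zH}\,\E\big[e^{z|Q|};|Q|>\eps b\big].
\end{equation}
Let $L=2+3/\eps$. By \eqref{A3'} and \eqref{incr}, for large $b$ and all $w\ge\eps b$,
$$\P(|Q|>w)\le e^{-I(2Lw)}\le e^{-Lw\theta(b)}.$$
As $z\le2\theta(b)$, integration by parts bounds the last expectation in \eqref{split} by $2e^{-3b\theta(b)}$. Thus the first and third terms of \eqref{split} tend to zero. By \eqref{half}, for large $b$ some $u$ satisfies
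$$\P_u(\xi_\tau>H)\ge\tfrac14e^{-(1+\eps)(1-s+\eta+\eps)b\theta(b)}\ge e^{-(1-s+2\eta)b\theta(b)},$$
provided that $\eps$ was chosen small enough.

Start $Z$ at $x$. On $\{\xi_\tau>H\}$ we have $x-\xi_j\le x+\eta b=b$ for $j\le\tau$. Lemma \ref{walk}(d) gives $Z_\tau\le x-H=sx-\eta b$, and \eqref{markov} finishes the proof.
\end{proof}

Take $s=0$ and $\eta=1/10$. Since $\lF(-\eta b)\to1$, \eqref{incr} yields
\begin{equation}\label{apriori}
\uF(x)\ge e^{-I(3x)}\qquad\text{for large }x.
\end{equation}
Together with \eqref{A3'}, this shows that for all $\eps,L>0$,
\begin{equation}\label{negl}
\sum_{j\ge0}\P(|Q|>2^j\eps x)\le\sum_{j\ge0}e^{-2^{j+1}I(3Lx)}=o\big(\uF(Lx)\big).
\end{equation}
So, for $D>\Delta$ and large $x$, Lemma \ref{comp} reduces to
\begin{equation}\label{comp2}
\uF(Dx)\le C\lF(x).
\end{equation}

\begin{prop}\label{low}
For every $\lambda>\widehat\Delta$, we have $\lF(x)\ge e^{-I(\lambda x)}$ for large $x$.
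\end{prop}

\begin{proof}
Let $t'>t>1+\sqrt{1-1/\Delta}$, so that $1-1/(t\Delta)<t-1$. Choose $D>\Delta$ close to $\Delta$, put $s=1/(tD)$, and choose $\eta$ so small that
$$\frac{1-s+2\eta}{1-\eta}<t-1\qquad\text{and}\qquad\frac1{1-\eta}<\frac{t'}t .$$
By \eqref{comp2}, $\lF(sx)\ge c\uF(x/t)$. Since $x\theta(x)\to\infty$, Lemma \ref{lowstep} and \eqref{incr} give, for large $x$,
$$g(x)-g(x/t)\le(t-1)x\,\theta(t'x/t)\le I(t'x)-I(t'x/t).$$
As $g$ is finite and non-decreasing, iteration shows that $g(x)-I(t'x)$ is bounded above. By \eqref{comp2}, $\lF(x)\ge ce^{-I(t'Dx)}$. The product $t'D$ can be taken arbitrarily close to $\Delta(1+\sqrt{1-1/\Delta})=\widehat\Delta$.
\end{proof}

\section{Upper bound}\label{Sup}
The next lemma uses only (A1) and (A2).

\begin{lemma}\label{upstep}
Let $D>\Delta$, $s>1$ and $0<\eta<s-1$. There are $C,\eps>0$ such that, for large $x$,
\begin{equation}\label{star}
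\uF(Dsx)\le Ce^{-(s-1-\eta)x\theta(x)}\,\uF(x)+C\sum_{j\ge0}\P(|Q|>2^j\eps x).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for large $w$, the expected number of visits of $Z$ to $[w,2w)$ is at most $2n_0$. Let $Z_0\in[w,2w)$. By \eqref{n0}, the event $\{V\le w/2,\ \pi_{n_0}\le e^{-3}\}$ has probability at least $1/2$. On this event $Z_n\ge e^3w/2>2w$ for all $n\ge n_0$. By the strong Markov property, from any initial state the number of visits exceeds $ln_0$ with probability at most $2^{-l}$. This proves the claim.

Now let $Z_0=sx$ and $\sigma=\inf\{n:Z_n<(1+\eta)x\}$. If $\ip uR>sx$, then $Z_n$ is eventually negative, so $\sigma<\infty$. Let $E$ be the event that $Z_{n-1}-q_n<x$ for some $n\le\sigma$. If this happens with $Z_{n-1}\in[2^j(1+\eta)x,2^{j+1}(1+\eta)x)$, then $|Q_n|>2^j\eta x$. Since $Q_n$ is independent of the past, the bound on the visits gives
$$\P_u(E)\le2n_0\sum_{j\ge0}\P(|Q|>2^j\eta x).$$
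On $\{\sigma<\infty\}\setminus E$ we have $x\le Z_\sigma<(1+\eta)x$, and Lemma \ref{walk}(c) gives $\xi^x_\sigma\ge(s-1-\eta)x$. By \eqref{markov},
$$F(u,sx)\le\P_u\big(\xi_n^x\ge(s-1-\eta)x\text{ for some }n\big)\,\uF(x)+\P_u(E).$$
Take the infimum over $u$ and use Lemma \ref{walk}(b). This bounds $\lF(sx)$, and Lemma \ref{comp} turns the bound into \eqref{star}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Both conditions hold for bounded $Q$, so let $Q$ be unbounded. If \eqref{A3'} holds, then $\theta$ is finite, and (A3) follows from \eqref{apriori} and $\uF(x)\le\P(|R|>x)$.

Conversely, assume (A3). By Lemma \ref{comp}, for all $\eps,L>0$ and large $x$,
\begin{equation}\label{QF}
0<\P(|Q|>\eps x)\le C\uF(Lx).
\end{equation}
Use \eqref{star} with $s=3$, $\eta=1$ and $D=2\Delta$, and put $t=6\Delta$. For some $\eps>0$ and large $w$,
\begin{equation}\label{crude}
\uF(w)\le Ce^{-(w/t)\theta(w/t)}+C\sum_{j\ge0}\P(|Q|>2^j\eps w).
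\end{equation}
The right-hand side decays at least exponentially, so $\nu(x)=\inf_{w\ge x}g(w)/w$ is positive for large $x$. Choose $w\ge x$ with $g(w)\le2w\nu(x)$. By \eqref{QF},
$$\P(|Q|>2^j\eps w)\le C\uF(2^{j+2}w)\le Ce^{-2^{j+2}w\nu(x)}\le C\uF(w)^{2^{j+1}}.$$
Hence the sum in \eqref{crude} is $o(\uF(w))$ as $x\to\infty$, and so $g(w)\ge w\theta(w/t)/(2t)$ for large $x$. It follows that
$$g(x)\ge x\nu(x)\ge\frac{x\,\theta(x/t)}{4t}\ge I\Big(\frac x{4t}\Big).$$
Now \eqref{QF} with $L=8t$ gives $\P(|Q|>\eps x)\le Ce^{-I(2x)}\le e^{-I(x)}$ for every $\eps>0$ and large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may take $v\in\Sigma$. By Proposition \ref{equiv}, \eqref{A3'} holds. If $\theta$ takes the value $\infty$, then \eqref{A3'} forces $Q$ to be bounded, and \eqref{star} shows that $\uF$ eventually vanishes. All three terms of \eqref{maineq} are then eventually infinite.

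Suppose that $\theta$ is finite. The second inequality in \eqref{maineq} is Proposition \ref{low}. For the first, let $t>\widehat\Delta$. Then $t^2-2\Delta t+\Delta>0$, that is, $t/\Delta-1>1-1/t$. Choose $D>\Delta$ and $\eta>0$ such that $s=t/D$ satisfies $s-1-\eta>1-1/t$. By \eqref{negl}, the sum in \eqref{star} is $o(\uF(tx))$. Therefore, for large $x$,
$$g(tx)-g(x)\ge(1-1/t)\,x\theta(x)\ge I(x)-I(x/t).$$
Iteration shows that $g(x)-I(x/t)$ is bounded below. Hence $g(x)\ge I(x/\lambda)$ for every $\lambda>t$ and large $x$. The remaining assertions follow on letting $\lambda\downarrow1$.
\end{proof}

\section{The constant $\Delta$}\label{Sdelta}
One might hope that \eqref{maineq} holds for all $\lambda>1$, with suitable $I$ and $N$, whatever the value of $\Delta$. This is false, even for bounded $Q$.

\begin{thm}\label{sharp}
Let $S$ be as in Lemma \ref{adm}, with $tS\subset S$ for $t\in[0,1]$. There are non-zero $v,v'\in\cC$ and a generator satisfying {\rm(A1)--(A3)}, with $\operatorname{supp}M=S$ and bounded $Q$, such that the following holds. If a function $\Phi$ and numbers $\lambda,n_v,n_{v'}>0$ satisfy
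$$\Phi(x/\lambda)\le-\log\P(\ip wR>xn_w)\le\Phi(\lambda x)\qquad\text{for }w\in\{v,v'\}\text{ and all large }x,$$
then $\lambda\ge\Delta^{1/4}$.
\end{thm}

So for such supports the best constant lies between $\Delta^{1/4}$ and $2\Delta$, and an exact formula of this type holds for all generators if and only if $\Delta=1$. The simplest example with $\Delta>1$ is $S=[-a,1]$, $0<a<1$, where $\Delta=a^{-2}$.

\begin{proof}
Let $v,v',y_0,y_1$ attain the maximum defining $\Delta$, and put $N_i=\Gamma(\cdot,y_i)$. Choose $L\geq1$ with $N_0\le LN_1$ and $N_1\le LN_0$ on $\cC$. For an integer $j\ge2$, let $\iota(j)\in\{0,1\}$ be the parity of the $n$ for which $(n-1)!<j\le n!$, and let $\iota(1)=1$.

Let $A$ have support $S$, and let $J$ be independent of $A$ with $\P(J=j)=p_j>0$. We take $p_2=1/4$ and $p_j\le p_{j-1}/2$ for $j\ge3$, so that $p_1\ge1/2$. Put $M=(1-1/J)A$. Given $(J,A)$, let $Q$ have a fixed law with support $\cK_{y_{\iota(J)}}$. Then $\operatorname{supp}M=S$ and (A1)--(A3) hold.

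Fix $j=n!$ with $n>\max(L,2)$. Let $i=\iota(j)$, and let $u=w/N_i(w)$ with $w\in\{v,v'\}$. By \eqref{Bar}, $\ip uR\le Y$, where $Y$ is the scalar perpetuity generated by $(1-1/J,\omega(J))$, with $\omega(l)=1$ if $\iota(l)=i$ and $\omega(l)=L$ otherwise. Write $Y=\omega(J)+(1-1/J)Y'$. If $J<j$, then $J\omega(J)\le j$, so $Y>j$ forces $J\ge2$ and $Y'>j$. Hence $\P(Y>j)\le\P(Y>j)/2+\P(J\ge j)$, and
$$\P(\ip uR>j)\le4p_j .$$

In the other direction, condition on $J_1=\dots=J_{j^2}=j-1$ and $J_{j^2+1}=1$. A lossless path for $N_i$ starts at $u$, and $N_i$ is the support function of $\cK_{y_i}$. So the event that $\ip u{A_1\cdots A_{l-1}Q_l}>1-1/j$ for all $l\le j^2$ has conditional probability at least some $c_j>0$, which does not depend on $(p_l)$. On this event $\ip uR>j-C$, with $C$ independent of $j$. Thus
$$\P(\ip uR>j-C)\ge c_jp_{j-1}^{\,j^2}/2 .$$
Choose the $p_j$ inductively so that this exceeds $4p_j$ at each such $j$.

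Let $x_w(p)=\inf\{x:\P(\ip wR>x)\le p\}$. We have shown that $x_w(4p_j)=N_{\iota(j)}(w)(j+O(1))$ along $j=n!$. So, as $p\to0$, the ratio $x_v(p)/x_{v'}(p)$ has the limit points $N_i(v)/N_i(v')$, $i=0,1$, whose quotient is $\Delta$.

On the other hand, the assumed bounds give $\P(\ip vR>\lambda^2xn_v)\le\P(\ip{v'}R>xn_{v'})$ for large $x$, and the same with $v,v'$ exchanged. Hence the ratio eventually lies between $\lambda^{-2}n_v/n_{v'}$ and $\lambda^2n_v/n_{v'}$. Therefore $\Delta\le\lambda^4$.
\end{proof}

Let $\mathfrak S$ be the family of all sets in case (ii) of Lemma \ref{adm}, or the family of all sets in case (iii), with the Hausdorff metric. The irreducibility conditions are open and the joint spectral radius is continuous \cite{Jun,Wir}, so $\mathfrak S$ is a Baire space.

\begin{prop}\label{generic}
The set $\{S\in\mathfrak S:\Delta=1\}$ is a dense $G_\delta$.
\end{prop}

The proof is in Section \ref{Saux}. The topology matters here: among pairs of matrices, non-uniqueness of the Barabanov norm occurs on an open set \cite{BL}.

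\begin{remark}
We do not determine the exact asymptotics when $\Delta>1$; by Theorem \ref{sharp}, it would in general need more than one rate function. Nor do we treat generators that violate (A2), or those that violate (A3), such as the scalar ones with comparable tails of $R$ and $Q$ studied in \cite{LK}.
\end{remark}

\section{Proofs of auxiliary results}\label{Saux}

\begin{proof}[Proof of Lemma \ref{adm}]
By submultiplicativity, $\max_{B\in S^n}\|B\|\ge1$ for all $n$. So $S_\infty\ne\{0\}$ as soon as the products are bounded.

In cases (i) and (ii), $S$ is irreducible, so the products are bounded. The subspace $\bigcap_{B\in S_\infty}\ker B$ is invariant and proper, hence trivial. So for $y\ne0$ the set $\{v:\Gamma(v,y)=0\}$ is not $\RR^d$. It is a closed convex cone preserved by $S^T$, and in case (ii) it is a subspace. Hence it equals $\{0\}$.

In case (iii), fix products $E^{ij}$ with positive $(i,j)$ entry. For any product $B$ we have $B_{ij}E^{ji}_{ji}\le(BE^{ji})_{ii}\le1$, since no product has spectral radius above one. So the products are bounded. If $B\in S_\infty$ and $B_{kl}>0$, then $E^{ik}BE^{lj}\in S_\infty$ has a positive $(i,j)$ entry. Thus $\Gamma>0$.

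Finally, let $N'$ be the support function of $\cK'$. Iterating \eqref{Bar} gives
$$N'(v)=\max_{B\in S_\infty}N'(B^Tv)=\max_{y\in\cK'}\Gamma(v,y).$$
The last assertions follow from this and the definition of $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{walk}]
(a) Since $m_n\le1$, $\varrho(z,s)$ is non-increasing in $s$, so $\theta$ is non-decreasing. We have $\varrho(z,zb)<1$ if and only if $\sup_u\E_ue^{z\xi_n^b}<1$ for some $n$. By Jensen's inequality this property passes to smaller $z>0$. With $W=\sum_{j\le n_0}|Q_j|$, \eqref{n0} gives
$$\E_ue^{\xi^b_{n_0}/b}\le\E_u[\pi_{n_0}e^{W/b}]\le\tfrac1{100}+\E(e^{W/b}-1)<1$$
for large $b$. So $\theta(b)\ge1/b>0$ for such $b$.

(b) Let $p$ be the infimum, and let $0<z<\theta(b)$. By the strong Markov property and Markov's inequality, for every $l$,
$$p^l\le\P_u(\xi_n^b\ge lH\text{ for some }n)\le e^{-zlH}\sum_nT^n_{z,zb}1(u).$$
The sum is finite by (a). Letting $l\to\infty$ gives $p\le e^{-zH}$.

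(c) We have $Z_j-(Z_{j-1}-q_j)=(Z_{j-1}-q_j)(1/m_j-1)\ge-b\log m_j$. Sum over $j$.

(d) Put $w_j=Z_0-\xi_j^b\le b$. Then $(1-m_j)w_j\le-b\log m_j$, so
$$w_{j-1}-q_j=w_j+b\log m_j\le m_jw_j .$$
Thus $Z_{j-1}\le w_{j-1}$ implies $Z_j\le w_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Fix $t>1$ with $t^3\Delta<D$. For each $u\in\Sigma$ and each unit vector $y\in\cD$, some product $B$ satisfies $\ip u{By}>\Gamma(u,y)/t$. This inequality persists under small changes of $u$, $y$ and $B$. By compactness, there are finitely many closed balls $\mathcal B_i$, centred at points of $S^{n_i}$, such that
$$\max_i\min_{B\in\mathcal B_i}\ip u{By}\ge\Gamma(u,y)/t\qquad\text{for all }u\in\Sigma,\ y\in\cD .$$
For large $x$ we have $\P(\Pi_{n_i}\in\mathcal B_i,\ |R_{n_i}|\le(t-1)x)\ge c$. From $R=R_{n_i}+\Pi_{n_i}R^{(n_i)}$ we get $F(u,x)\ge c\,\P(\min_{B\in\mathcal B_i}\ip u{BR}>tx)$. Summing over $i$,
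\begin{equation}\label{GF}
\P(\Gamma(u,R)>t^2x)\le CF(u,x),\qquad u\in\Sigma .
\end{equation}
Since $\Gamma(u,y)\ge c|y|$ on $\Sigma\times\cD$, the first assertion follows.

The distance from the points of $S^n$ to $S_\infty$ tends to zero uniformly. So we can fix $n$ such that, for all $B\in S^n$, $u,u'\in\Sigma$ and $y\in\cD$,
$$\ip{u'}{By}\le t\,\Gamma(u',y)\le t\Delta\,\Gamma(u,y).$$
Consequently,
$$F(u',Dx)\le\P\big(|R_n|>(D-t^3\Delta)x\big)+\P\big(\Gamma(u,R)>t^2x\big).$$
Now use $|R_n|\le C\sum_{j\le n}|Q_j|$ and \eqref{GF}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
By the Perron--Frobenius theorem, $\E\Pi_n=(\E M)^n\to0$ and $A^n\to e\ell^T$. Every $B\in S^n$ satisfies $0\le B\le A^n$, which gives the formula for $\Gamma$.

The vector $(A-M_j)^TU_{j-1}$ is non-negative, and its scalar product with $e$ is $1-m_j$. Hence lossless paths are orbits of $A^T$, which converge to $\ell$ uniformly. For the same reason, for fixed $n$ and $j\le n$, $U_j-(A^T)^ju\to0$ uniformly as $\pi_n\to1$.

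Put $\tilde m_j=\ip\ell{M_je}$ and $\tilde m=\tilde m_1$. Then
$$1-m_j=\ip{U_{j-1}}{(A-M_j)e},\qquad1-\tilde m_j=\ip\ell{(A-M_j)e},\qquad(A-M_j)e\ge0.$$
Choose $L$ with $u\le L\ell$ on $\Sigma$, and fix $\eps\in(0,1)$. By the above, there is $n_1$ such that for each $n>n_1$ there are $\eta,\eta'>0$ with two properties:
\begin{itemize}
\item if $\pi_n\ge1-\eta$, then $\tilde m_j^{1+\eps}\le m_j\le\tilde m_j^{1-\eps}$ for $n_1<j\le n$;
\item if $\tilde m_j>1-\eta'$ for all $j\le n$, then $\pi_n\ge1-\eta$ and $m_j\ge\tilde m_j^{2L}$ for $j\le n$.
\end{itemize}
By the Markov property, $\inf_u\E_u\pi_n^s\le e^{n\Lambda(s)}\le\sup_u\E_u\pi_n^s$. Therefore
\begin{multline*}
\E[\tilde m^{2Ls};\tilde m>1-\eta']^{n_1}\,\E[\tilde m^{(1+\eps)s};\tilde m>1-\eta']^{n-n_1}\\
\le e^{n\Lambda(s)}\le(1-\eta)^s+\big(\E\tilde m^{(1-\eps)s}\big)^{n-n_1}.
\end{multline*}
Since $\log\E\tilde m^s=o(s)$, the restrictions to $\tilde m>1-\eta'$ and the term $(1-\eta)^s$ are asymptotically negligible. Take logarithms, divide by $n\log\E\tilde m^s$, and let $s\to\infty$, then $n\to\infty$, then $\eps\to0$.
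\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
It suffices to show that $\{\Delta<a\}$ is open and dense for each $a>1$.

\emph{Openness.} Let $S_n\to S$ in $\mathfrak S$ with $\Delta(S_n)\ge a$. For each $n$ take unit vectors $v_n,v_n'$ and two bodies $\cK_y$ that realize $\Delta(S_n)$, and rescale the bodies to have diameter one. Along a subsequence the vectors and the bodies converge. The support functions of the limit bodies solve \eqref{Bar} for $S$, so Lemma \ref{adm} gives $\Delta(S)\ge a$.

\emph{Density.} Fix $S\in\mathfrak S$, $t>1$ and an infinite lossless path $u_n=A_n^Tu_{n-1}$. For each $n$, take a point of $\cK_{y_*}$ whose scalar product with $u_n$ is one, and apply $A_n,A_{n-1},\dots$ to it successively. A diagonal argument gives $y_n\in\cK_{y_*}$ with $y_{n-1}=A_ny_n$ and $\ip{u_n}{y_n}=1$.

Let $\widehat\Gamma(v,y)=\sup_B|\ip v{By}|\ge\Gamma(v,y)$, where $B$ runs over all products, including the identity. Then $\widehat\Gamma(u_l,y_j)\le1$ for all $l,j$. The sequence $\widehat\Gamma(\cdot,y_n)$ increases to a limit $G$, and $\widehat\Gamma(u_n,\cdot)$ decreases to a limit $H$. On unit vectors of $\cC$ both limits are positive, and the convergence is uniform by equicontinuity. Discarding an initial part of the path, we may assume that
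$$G/t\le\widehat\Gamma(\cdot,y_n)\le G,\qquad H\le\widehat\Gamma(u_n,\cdot)\le tH\qquad(n\ge0).$$

Put $A_n'=(1-\eps)A_n+\eps y_{n-1}u_n^T$. Let $S'$ be the closure of $(1-\eps)S\cup\{A_n':n\ge1\}$, symmetrized in case (ii). Then $S'\to S$ as $\eps\to0$.

Expand a product of $n$ of the matrices generating $S'$. It is a combination, with non-negative weights of sum at most one, of an element of $S^n$ with weight $(1-\eps)^n$ and of matrices $\delta By_ju_l^TB'$. Here $|\delta|\le1$, and $B,B'$ are products of elements of $S$ or the identity. So the products of $S'$ are bounded, and its function $\Gamma'$ satisfies $\Gamma'(v,y)\le tG(v)H(y)$.

By induction,
$$A_1'\cdots A_n'=(1-\eps)^nA_1\cdots A_n+(1-(1-\eps)^n)\,y_0u_n^T .$$
Hence $y_0u^T\in S'_\infty$ for a limit point $u$ of $(u_n)$, and $\widehat\Gamma(u,\cdot)=H$. In particular $S'\in\mathfrak S$. By compactness, the suprema defining $\widehat\Gamma(v,y_0)$ and $\widehat\Gamma(u,y)$ are attained up to the factor $t$ by products of length at most some $n_2$, which does not depend on $v,y,\eps$. Multiplying $y_0u^T$ on both sides by such products gives
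$$\Gamma'(v,y)\ge(1-\eps)^{2n_2}t^{-3}G(v)H(y).$$
So $\Delta(S')\le t^8(1-\eps)^{-4n_2}$. This is below $a$ if $t$ is close to one and $\eps$ is small.
\end{proof}

\end{document}
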